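\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Topological Resonance for Chaotic Trajectories and the
Determinant of Conductivity in strong magnetic fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a quantitative description of the chaotic regimes in the
Maltsev--Novikov classification of conductivity of normal metals.
For a Fermi surface of any genus, open trajectories force the
product of the two principal transverse conductivities to be at
least of order $B^{-2}$. For chaotic directions we prove the
opposite inequality, up to a logarithm and a factor measuring close
returns of trajectories. Under a Diophantine condition the product
is therefore $B^{-2+o(1)}$, and the transverse scaling indices add
up to $1$. These results come from an extension of the Topological
Resonance to chaotic trajectories. An explicit example shows that
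the correction factor cannot be omitted.
\end{abstract}

\section{Introduction.}

We consider a normal metal in the Geometric Strong Magnetic Field
limit $T=\omega_B\tau\to\infty$, and take the semiclassical kinetic
equation as given. The Fermi surface $S$ is a regular level of a
smooth function $\epsilon(p)$ on
$\mathbb T^3=\mathbb R^3/\mathbb Z^3$; the shape of the reciprocal
lattice plays no role in the proofs. We exclude exactly cylindrical
surfaces, that is, we assume that no component of the velocity
$v=\nabla\epsilon$, in any direction, vanishes identically on $S$.

Let $b$ be the unit vector along the field, $\Pi=b^\perp$, and let
$z=b\cdot p$ be the \emph{height}. In suitable units the electrons
move according to
\begin{equation}\label{sys}
\dot p=v(p)\times b .
\end{equation}
This system preserves $z$ and the probability measure $\mu$
proportional to $dS/|v|$. Let $A$ be its skew-adjoint generator in
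$L^2(\mu)$. Up to a factor independent of the field, the
conductivity is the bilinear form
\begin{equation}\label{cond}
\sigma(\xi,\eta)=\langle \xi\cdot v,\ (W+TA)^{-1}\,\eta\cdot v\rangle .
\end{equation}
The collision operator $W$ may be any bounded self-adjoint operator
with a positive lower bound. (Its value on the constants is
immaterial, since $v$ has zero mean.) The $\tau$-approximation is
$W=1$. We write $s$ for the symmetric part of $\sigma$,
$\sigma_1\ge\sigma_2$ for the eigenvalues of the restriction of $s$
to $\Pi$, and $\sigma_H=(\sigma^{xy}-\sigma^{yx})/2$ for the Hall
conductivity. Throughout, $T\ge2$. Positive constants $c,C,k$ may
depend on $\epsilon$, $S$, $b$ and the bounds for $W$, but not
on $T$.

Lifshitz, Azbel and Kaganov \cite{LAK} found that
$\sigma_1\asymp\sigma_2\asymp T^{-2}$ for compact trajectories, and
$\sigma_1\asymp1$, $\sigma_2\asymp T^{-2}$ for periodic open ones.
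The general classification problem was posed by Novikov \cite{Nov}
and studied by Zorich, Tsarev and Dynnikov \cite{Zor,Dyn97,Dyn99}.
On this basis Maltsev and Novikov \cite{NM,MN} described the
possible regimes of conductivity. Their central statement is the
Topological Resonance: all stable open trajectories lie in parallel
strips, determined by one integer triple $m$, and the conductivity
along $b\times m$ is of order $T^{-2}$. For the weakly chaotic
(Tsarev) and strongly chaotic (Dynnikov) trajectories, formulas (4)
and (5) of \cite{MN} describe the decreasing components only as
$o(1)$.

For the strongly chaotic case Maltsev proposed scaling laws
\begin{equation}\label{scal}
\sigma_i=T^{2\alpha_i-2+o(1)},\qquad 0<\alpha_i<1
\end{equation}
(\cite{M97}; see \cite{DMN,M24} for recent accounts). Avila, Hubert
and Skripchenko \cite{AHS} proved that the diffusion rate lies
strictly between $1/2$ and $1$ for typical members of one family of
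genus $3$. Dynnikov and Skripchenko \cite{DS} found exceptional
chaotic trajectories with an asymptotic direction. In self-similar
examples, as in \cite{M97}, and in the family of \cite{AHS}, the
renormalization is given by unimodular $3\times3$ matrices, which
ties the two growth exponents together. We claim no novelty for that
relation in these examples. Our aim is to obtain a law for the
conductivity itself, for any genus and any number of chaotic
components, where no such renormalization is available.

\vspace{0.3cm}\noindent
{\bf Theorem 1.} {\it For any direction $b$ for which open
trajectories fill a set of positive measure,
$\sigma_1\sigma_2\ge c\,T^{-2}$. In particular $\sigma_1\ge c/T$.}
\vspace{0.3cm}

{\it We call $b$ chaotic if it is not parallel to an integer vector
and the trajectories do not all lie in parallel strips of bounded
width.}

This covers both the Tsarev and the Dynnikov cases. Let $\Phi$ be
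the first return map to transversal segments chosen in the carriers
of open trajectories (Section 3), and put
\begin{equation}\label{kappa}
\kappa(T)=\max_{1\le t\le T}\ \max_x\ \frac1{t\,|\Phi^tx-x|}.
\end{equation}
This quantity is always finite. It is the analogue of
$\max_{t\le T}(t\|t\beta\|)^{-1}$ for a rotation by $\beta$.

\vspace{0.3cm}\noindent
{\bf Theorem 2} (Topological Resonance in the chaotic cases).
{\it Let $b$ be chaotic and let the critical points of $z$ on $S$ be
nondegenerate. There are constants $C,k$ such that, with
$\Lambda=C\kappa(T)^k\ln T$, the following holds for every $T$.

(a) There is one centrally symmetric convex set $E_T\subset\Pi$ of
area at most $\Lambda T$ which contains $p(t)-p(0)$ for all
trajectories on $S$ and all $|t|\le T$.

(b) There are three linearly independent integer triples $m_j$ with
$|m_j|\le\Lambda T$ such that $|m_j\cdot x|\le\Lambda$ on $E_T$ and
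$$s(b\times m_j,\,b\times m_j)\le\Lambda^2T^{-2}.$$

(c) The transverse conductivity satisfies}
\begin{equation}\label{main}
c\,T^{-2}\le\sigma_1\sigma_2\le\Lambda^2T^{-2},\qquad
|\sigma_H|\le\Lambda\,T^{-1}\ln T .
\end{equation}

In the stable case $E_T$ is a piece of a strip, of length $CT$.
Theorem 2 says that in the chaotic case its shape changes, but it
remains common to all carriers and keeps its area up to the factor
$\Lambda$. The Topological numbers survive as triples $m_j$ which
depend on the strength of the field.

{\it We call a chaotic regime Diophantine if $\kappa(T)=T^{o(1)}$.}

We show in Section 4 that this is the typical situation in the usual
senses. In a Diophantine regime (\ref{main}) gives
\begin{equation}\label{law}
\sigma_1\sigma_2=T^{-2+o(1)},\qquad\text{and hence}\qquad
\alpha_1+\alpha_2=1
\end{equation}
whenever the indices (\ref{scal}) exist. A stronger recurrence
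assumption gives the exact order.

\vspace{0.3cm}\noindent
{\bf Theorem 3.} {\it In the situation of Theorem 2 suppose that no
trajectory has an asymptotic direction, that $\kappa$ is bounded,
and that every orbit of $\Phi$ meets every interval of length $w$ of
its transversal within $C/w$ steps. Then $\Lambda$ can be replaced
by a constant, so that $\sigma_1\sigma_2\asymp T^{-2}$.}
\vspace{0.3cm}

In Section 5 we show that $\Lambda$ cannot be replaced by a constant
in general, and that without a Diophantine condition the product
$\sigma_1\sigma_2$ admits no universal rate of decay. We do not
study the decay of the longitudinal conductivity.

\section{Displacement of trajectories and the lower bound.}

Let $p(0)$ be distributed according to $\mu$, and let $\theta$ be an
independent exponential time with mean $T$. Put
$$X_t=p(t)-p(0),\qquad
{\cal A}_t=\frac12\int_0^tX_r\wedge dX_r,\qquad
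F_T(\xi)={\sf E}\,(\xi\cdot X_\theta)^2\quad(\xi\in\Pi).$$
The following lemma is a form of the standard relation between
conductivity and displacement.

\vspace{0.3cm}\noindent
{\bf Lemma 1.} {\it Uniformly in $\xi\in\Pi$ we have
$$s(b\times\xi,b\times\xi)\asymp T^{-2}F_T(\xi),\qquad
F_T(\xi)\ge c|\xi|^2 .$$
Moreover
$|\sigma_H|\le T^{-2}\,{\sf E}|{\cal A}_\theta|+C\sqrt{\sigma_1\sigma_2}$,
and for $\xi,\eta\in\mathbb R^3$}
\begin{equation}\label{off}
|\sigma(\xi,\eta)|+|\sigma(\eta,\xi)|\le C|\eta|\sqrt{s(\xi,\xi)} .
\end{equation}

{\bf Proof.} Let first $W=1$ and write $v_\xi=\xi\cdot v$. By
stationarity,
$$T^2\sigma(\xi,\eta)
=T\int_0^\infty e^{-t/T}\langle v_\xi(t),v_\eta(0)\rangle\,dt
={\sf E}\iint_{0<r<t<\theta}v_\xi(t)v_\eta(r)\,dr\,dt .$$
Since $(b\times\xi)\cdot v=\xi\cdot\dot p$, the symmetric part gives
$F_T(\xi)=2T^2s(b\times\xi,b\times\xi)$, and the antisymmetric part
gives $T^2|\sigma_H|=|{\sf E}{\cal A}_\theta|$. In terms of the
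spectral measure $\nu_\xi$ of $\xi\cdot\dot p$,
\begin{equation}\label{spec}
F_T(\xi)=2\int\frac{T^2}{1+T^2\lambda^2}\,d\nu_\xi(\lambda).
\end{equation}
This form increases with $T$, and it is positive definite because
$S$ is not cylindrical.

For general $W$ put $f=(1+TA)^{-1}v_\xi$ and $g=(W+TA)^{-1}v_\xi$.
Then
$$g-f=(1+TA)^{-1}(1-W)g=(W+TA)^{-1}(1-W)f .$$
Both inverse operators are bounded uniformly in $T$, so
$\|f\|\asymp\|g\|$. The two values of $s(\xi,\xi)$ are $\|f\|^2$ and
$\langle Wg,g\rangle$, so they are comparable. Also
$$|\langle v_\eta,g-f\rangle|\le C\|(1-TA)^{-1}v_\eta\|\,\|g\|
\le C\sqrt{s(\eta,\eta)\,s(\xi,\xi)} .$$
In the principal axes this gives the bound for $\sigma_H$. Finally,
$|\sigma(\eta,\xi)|\le\|v_\eta\|\,\|g\|$, and the transposed entry
is treated by replacing $A$ with $-A$. $\square$

\vspace{0.3cm}
In particular $\sigma_1\sigma_2\asymp T^{-4}\det F_T$. Theorem 1
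rests on the fact that an open trajectory cannot stay in a region
longer than its area permits. In \cite{AHS} this idea is mentioned
as the interpretation of the exponent $1/2$.

\vspace{0.3cm}
{\bf Proof of Theorem 1.} Choose $v_0>0$ such that the set $G$ of
points of open trajectories with $|\dot p|\ge v_0$ has measure
$\gamma>0$. The speed $|\dot p|$ is the norm of the gradient of
$\epsilon$ along $\Pi$. By the implicit function theorem, the part
of a plane section where $|\dot p|\ge v_0$ has bounded length in
every unit square. An open trajectory never passes a point twice, so
it spends a bounded time at points of $G$ in any unit square.

Consider the ellipse $E=\{x\in\Pi:\ x\cdot F_T^{-1}x\le4/\gamma\}$.
It contains a fixed disc, so it is covered by $C|E|$ unit squares,
where $|E|$ is its area. By Chebyshev's inequality
${\sf P}(X_\theta\notin E)\le\gamma/2$, while
${\sf P}(p(\theta)\in G)=\gamma$. The density of $\theta$ is at most
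$1/T$. Therefore
$$\gamma/2\le{\sf P}\big(p(\theta)\in G,\ X_\theta\in E\big)
\le C|E|/T\le C'\sqrt{\det F_T}\,/\,T .\qquad\square$$

\section{Carriers of chaotic trajectories and Topological numbers
on a finite scale.}

In Sections 3 and 4 we work under the assumptions of Theorem 2. We
use the classical decomposition of area-preserving flows
(\cite{Mai}, see also \cite{Zor99}). The surface $S$ splits along
separatrices into finitely many families of trajectories closed in
$\mathbb T^3$, which have bounded length, and finitely many minimal
components. The first return map to a transversal segment of a
minimal component is an exchange of finitely many intervals. We call
the minimal components \emph{carriers}.

Since $b$ is not rational, the heights of lattice vectors are
equidistributed. Thus the lattice translates of a transversal
segment of height $w$ meet every plane $z={\rm const}$ in a set of
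density $w$, and this set comes within a uniformly bounded distance
of every point of the plane.

It follows that there are no periodic open trajectories. Indeed,
such a trajectory persists over an interval of heights, and the
translates of this family would confine all trajectories to parallel
strips of bounded width. So all nonsingular trajectories outside the
carriers are compact and have bounded diameter.

Choose a transversal segment inside each carrier. We may choose
their lifts $I_i\subset\mathbb R^3$ over the same range of heights
$z_0\le z<z_0+\delta$. Lengths on $I_i$ are measured in the
coordinate $x=(z-z_0)/\delta\in[0,1)$. Let $o_i$ be the midpoint of
$I_i$, and put $I=\bigcup I_i$, $\tilde I=I+\mathbb Z^3$.

The passage $\tilde\Phi:\tilde I\to\tilde I$ to the next
intersection of a trajectory with $\tilde I$ is called a
\emph{step}. It preserves the height and covers the return map
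$\Phi:I\to I$. The set $I$ is divided into $d$ intervals $J_a$,
closed on the left, on each of which $\Phi$ is a shift and
$$\tilde\Phi p=\Phi p+n_a,\qquad n_a\in\mathbb Z^3 .$$
On the set $D$ of their left ends both maps are defined by
continuity from the right. A step takes time at least $c$, and its
arc has diameter at most a constant $C_0$.

The map $\Phi$ has no periodic points, since one periodic point
would give an interval of them. As $\Phi^tx-x$ takes finitely many
values, (\ref{kappa}) is finite. The vectors $n_a$ span
$\mathbb R^3$: an integer vector $m\ne0$ orthogonal to all of them
would make $m\cdot X_t$ bounded, and $b$ would not be chaotic.

Fix $T$ and put $K=\lceil\kappa(T)\rceil$. The letters $M,N$ denote
powers of $2$ between $1$ and $T$. Constants do not depend on
$K,M,N$. By (\ref{kappa}), any $N+1$ consecutive points of an orbit
are at least $1/(KN)$ apart. Hence
\begin{equation}\label{visit}
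\text{at most $2K$ of them lie in an interval of length $1/N$.}
\end{equation}

{\it An $N$-move on $\tilde I$ is either a passage
$p\to\tilde\Phi^tp$ with $|t|\le N$, or a slide along a transversal
by at most $1/N$. We denote by $P_N$ the convex hull of the lattice
vectors $n$ for which some $p\in\tilde I$ is joined to $p+n$ by at
most $30K$ such moves.}

\vspace{0.3cm}\noindent
{\bf Lemma 2.} {\it There are measurable maps
$\lambda_N:\tilde I\to\mathbb Z^3$ with
$\lambda_N(p+n)=\lambda_N(p)+n$ and $|\lambda_N(p)-p|\le CKN$ such
that $\lambda_{2N}(p)-\lambda_N(p)\in P_N$, and
$\lambda_N(q)-\lambda_N(p)\in P_N$ whenever $p,q$ differ by one
$N$-move. Moreover}
\begin{equation}\label{incl}
P_N\subset30K\,(N/M)\,P_M\qquad(M\le N).
\end{equation}

{\bf Proof.} Consider the moves modulo the lattice. Let
$U\subset I_i$ be an interval of length $1/N$ containing $x$. By
(\ref{visit}) the sets $\Phi^tU$, $0\le t<N$, cover no point more
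than $2K$ times. So the points reached from $x$ in two moves have
measure at least $1/(2K)$. Along a shortest chain of moves these
sets are disjoint for the points numbered $0,5,10,\dots$. Hence any
two points of $I_i$ are joined by at most $10K$ moves.

For $p\in I_i+\mathbb Z^3$ let $\lambda_N(p)$ be the
lexicographically least $n$ such that $p$ is joined to $o_i+n$ by at
most $10K$ moves. The properties of $\lambda_N$ follow by joining
chains, since a $2N$-move consists of at most two $N$-moves. Summing
the increments of $\lambda_M$ shows that $n\in\rho P_M$ if $p$ is
joined to $p+n$ by $\rho$ $M$-moves. This gives (\ref{incl}).
$\square$

\vspace{0.3cm}
The absence of intersections between trajectories enters through the
next lemma. Its proof is the random sampling argument of Clarkson
and Shor \cite{CS}.

\vspace{0.3cm}\noindent
{\bf Lemma 3.} {\it Consider $n$ disjoint compact arcs in the plane,
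possibly reduced to points, with marked points on them. Suppose that
every unit disc contains at most $C_1$ marked points, and that every
point of an arc is within $C_0$ of a marked point of that arc. Then
at most $Cn$ pairs of arcs have marked points within distance $R'$
of each other, where $C=C(C_0,C_1,R')$.}

\vspace{0.3cm}
{\bf Proof.} For each such pair choose one straight segment of
length at most $R'$ joining its marked points. Each segment meets at
most $C_2$ arcs and at most $C_2$ other segments, with
$C_2=C_2(C_0,C_1,R')$. We can therefore select a fraction
$1/(C_2+1)$ of the segments which are pairwise disjoint.

Keep each arc independently with probability $1/2$. Keep a selected
segment if its two arcs are kept and all other arcs meeting it are
discarded. This has probability at least $2^{-C_2}$. Shorten the
kept segments so that they meet the kept arcs only at their ends,
and contract the arcs. We get a simple planar graph, which has at
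most $3n$ edges. Taking expectations proves the lemma. $\square$

\vspace{0.3cm}
We also need the following special case of Macbeath's theorem
(\cite{Mac}; \cite{BH}, Theorem I.8.10).

{\it Let the lattice translates of a connected open set $O$ cover
$\mathbb R^3$, and let ${\cal N}=\{n:\ O\cap(O+n)\ne\emptyset\}$.
Then $\cal N$ generates $\mathbb Z^3$. Any map
$\psi:{\cal N}\to\mathbb Q$ satisfying $\psi(n+n')=\psi(n)+\psi(n')$
whenever $n,n',n+n'\in{\cal N}$ extends to a homomorphism of
$\mathbb Z^3$.}

We can now prove the main intermediate statement.

\vspace{0.3cm}\noindent
{\bf Lemma 4.} {\it For every $N$ there are three linearly
independent integer vectors $m$ with $|m\cdot x|\le CK^k$ on $P_N$.
Consequently ${\rm vol}\,P_N\le C'K^{3k}$.}

\vspace{0.3cm}
{\bf Proof.} We construct a set $O$ adapted to arcs of $N$ steps,
and show that all elements of $\cal N$ are short sums of a bounded
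number of vectors.

\vspace{0.2cm}
{\it 1) Cells.} An $N$-cell is a nonempty set of points of $I$ with
a given itinerary $a_0\dots a_{N-1}$ through the intervals $J_a$.
The $N$-cells are intervals, and their left ends form the set
$\bigcup_{0\le j<N}\Phi^{-j}D$. So there are at most $dN$ of them,
and passing to $(N+1)$-cells increases their number by at most $d$.
By (\ref{visit}), an interval of length $1/N$ contains at most $2dK$
left ends of $N$-cells.

We claim that two visits of an orbit to one $N$-cell are at least
$N/(4K)$ steps apart. If they are less than $N/4$ steps apart, this
gap is a period of the itinerary. Let $\ell\le N/4$ be the least
period, and let $x_j=\Phi^jx$ with $x$ in the cell. The difference
$x_{j+\ell}-x_j=h$ is the same for all $0\le j\le N-\ell$, and
$|h|\ge1/(K\ell)$. For each $0\le j<\ell$ the points $x_{j+q\ell}$,
$0\le q\le\lfloor N/\ell\rfloor-2$, lie in one $\ell$-cell, whose
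length is thus at least $N|h|/(4\ell)$. These $\ell$ cells lie in
one $I_i$ and are different, because $\ell$ is the least period.
Hence $1\ge N|h|/4\ge N/(4K\ell)$, which proves the claim.

Since $\Phi$ preserves length, it follows also that every $N$-cell
has length at most $4K/N$.

\vspace{0.2cm}
{\it 2) Labels.} Consider the Rauzy graph of $\Phi$. Its vertices
are the $N$-cells. Each $(N+1)$-cell $e$ is an edge from the
$N$-cell containing $e$ to the one containing $\Phi e$. The graph
has one connected component for each $I_i$. Choose a spanning tree
in each component and call the remaining edges \emph{special}. There
are at most $2d$ special edges.

Using the trees, define $L:\tilde I\to\mathbb Z^3$, constant on each
lifted $N$-cell, by
$$L(p+n)=L(p)+n,\qquad L(o_i)=0,\qquad
L(\tilde\Phi p)=L(p)\ \text{ outside special cells}.$$
On each special cell the increment $L\circ\tilde\Phi-L$ is a
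constant vector.

Consider also the jump $\Delta(x)=L(x)-L(x-0)$ at an interior point
of a transversal. We have $\Delta(\Phi x)=\Delta(x)$ unless $x$ lies
in $D$ or is an end of a special cell. There are at most $5d$ such
exceptional points, and the orbit of any point with $\Delta\ne0$
reaches one of them. So $\Delta$ has at most $5d$ nonzero values.

Let ${\cal G}_0$ consist of these values and the special increments.
It has at most $7d$ elements. By part 1,
\begin{equation}\label{move}
\text{one $N$-move changes $L$ by a sum of at most $CK$ elements of
$\pm{\cal G}_0$.}
\end{equation}

Fix $R$ larger than $C_0$ and than the distances between the $o_i$,
and so large that every point of $\mathbb R^3$ is at distance less
than $R$ from a point of $\tilde I$ of the same height. Put
$$Z=\{y:\ |y\times b|<R,\ |y\cdot b|<\delta/(2N)\},\qquad
O=L^{-1}(0)+Z .$$
The set $O$ is open and its translates cover $\mathbb R^3$. It is
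connected: $L^{-1}(0)$ contains the $o_i$ and consists of one lift
of each $N$-cell, and the lifts adjacent in a tree are joined by a
step. Call $p,p'\in\tilde I$ \emph{near} if $p'-p\in2Z$. Then
$${\cal N}=\{L(p')-L(p):\ p,p'\text{ are near}\}\supset{\cal G}_0 .$$

\vspace{0.2cm}
{\it 3) Differences of labels.} Up to translation, all near pairs
lie on pairs of segments $(I_i,\,I_j+n)$ from a finite list
independent of $N$. Fix one such pair of segments. We claim that the
values of $L(p')-L(p)$ on any two of its near pairs differ by a sum
of at most $CK^3$ elements of $\pm{\cal G}_0$.

If the ranges of heights of the two segments do not overlap, or
overlap over a length less than $1/N$, this follows from
(\ref{move}). Otherwise any near pair can be brought by two slides
to a pair $p(z),p'(z)$ of equal height. So it suffices to consider
$$G(z)=L(p'(z))-L(p(z))$$
on the common range. Here $|p'(z)-p(z)|\le R'$ for a constant $R'$.

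Call a value of $G$ \emph{frequent} if it is taken on an interval of
length $1/(5dKN)$ on which both labels are constant. By part 1,
every interval of length $1/N$ contains such an interval. We show
that there are at most $CK^2$ frequent values.

Take a plane $z={\rm const}$ which contains no critical points and
no ends of lifted intervals $J_a$, and mark its points belonging to
$\tilde I$. From its open trajectories remove the interiors of all
steps starting in special cells. What remains is a family of
disjoint arcs. Each has at most $dN$ marked points, since a directed
path in a tree cannot repeat a vertex. The label $L$ is constant on
the marked points of each arc. Each arc ends in a special cell, and
the special cells have total length at most $8dK/N$. So a disc of
sufficiently large area $\cal S$ meets at most $CK{\cal S}/N$ arcs.

On the other hand, let $g\ne0$ be a frequent value. The translates
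of its interval give at least $c\,{\cal S}/(KN)$ pairs of marked
points in the disc, at distance at most $R'$, with labels of the
form $(l,\,l+g)$. Different translates have different $l$. Thus all
these pairs, for all $g$, belong to different ordered pairs of
distinct arcs. By Lemma 3 their total number is at most
$CK{\cal S}/N$. So there are at most $CK^2$ frequent values.

Cover the common range by consecutive intervals of length $1/N$ and
pick a frequent value in each. By (\ref{move}), neighbouring values
in this sequence differ by at most $CK$ elements of $\pm{\cal G}_0$,
and every value of $G$ is equally close to a member of the sequence.
Between any two members we can erase the parts lying between
repetitions. At most $CK^2$ terms remain, which proves the claim.

\vspace{0.2cm}
{\it 4) Integer vectors.} For each pair of segments that carries a
near pair, add one corresponding element of $\cal N$ to
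${\cal G}_0$. We obtain vectors $g_1,\dots,g_r\in{\cal N}$, with $r$
bounded independently of $N$ and $K$, such that every element of
$\cal N$ is a sum of at most $Q=CK^3$ vectors $\pm g_j$. In
particular the $g_j$ generate $\mathbb Z^3$.

Consider the following linear system for $y\in\mathbb Q^r$:
$$\sum_ja_jy_j=0\quad\text{for all }a\in\mathbb Z^r\text{ with }
\sum_ja_jg_j=0,\ \ \sum_j|a_j|\le3Q .$$
Given a solution, put $\psi(\sum a_jg_j)=\sum a_jy_j$ for
representations of elements of $\cal N$ with $\sum|a_j|\le Q$. The
equations make $\psi$ well defined and additive on $\cal N$. By
Macbeath's theorem $y_j=m\cdot g_j$ for some $m\in\mathbb Q^3$.
Conversely every $m$ gives a solution, so the system has rank $r-3$.

Choose $r-3$ independent equations. Cramer's rule gives three
independent integer solutions with $|y_j|\le(3Q)^r$. The
corresponding vectors $m$ are integer, because the $g_j$ generate
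$\mathbb Z^3$. By (\ref{move}) every vertex of $P_N$ is a sum of at
most $CK^2$ vectors $\pm g_j$, so $|m\cdot x|\le CK^{3r+2}$ on
$P_N$. The determinant of the three vectors $m$ is a nonzero
integer, and the volume bound follows. $\square$

\section{The chaotic cases and the law for the determinant.}

We now compare different scales. For numbers, $a\preceq a'$ means
$a\le CK^ka'$ with some constants $C,k$. For a set or a vector,
$U\preceq H$ means that $U$ lies in $CK^kH$. Put
$$H_N=P_N\cap\Pi,\qquad \eta_N=\max_{x\in P_N}b\cdot x .$$

\noindent
{\bf Lemma 5.} {\it We have $N\preceq|H_N|\preceq N$, and
$H_M\preceq H_N$ for $M\le N$. The orthogonal projection of $P_N$ to
$\Pi$ is also $\preceq H_N$.}

\vspace{0.3cm}
{\bf Proof.} Only slides change the height, so
$\eta_N\le30K\delta/N$. Among $N+1$ consecutive points of an orbit,
two are at a distance between $1/(KN)$ and $1/N$. Hence
$\eta_N\ge\delta/(KN)$.

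A step followed by at most $N$ slides joins $p\in J_a$ to $p+n_a$,
so $P_N$ spans $\mathbb R^3$. It is a symmetric lattice polytope,
and therefore $1\le{\rm vol}\,P_N\preceq1$ by Lemma 4. By convexity
and Brunn's theorem,
$$\tfrac23\,\eta_N|H_N|\le{\rm vol}\,P_N\le2\eta_N|H_N| .$$
This proves the first statement.

For symmetric convex plane sets $U\subset U'$ one has
$U'\subset\pi(|U'|/|U|)\,U$. Indeed, by John's theorem we may assume
that $U$ contains the unit disc and $|U|\le2\pi$, and then
$2|x|\le|U'|$ for all $x\in U'$. Applied to $H_N\subset\rho H_M$,
this shows that
\begin{equation}\label{rev}
P_N\subset\rho P_M\quad\Longrightarrow\quad
H_M\preceq\rho\,(M/N)\,H_N .
\end{equation}
Together with (\ref{incl}) we get the second statement.

Choose $Y_N\in\eta_N^{-1}P_N$ with $b\cdot Y_N=1$. For $x\in P_N$,
\begin{equation}\label{obl}
x-(b\cdot x)Y_N\in2H_N .
\end{equation}
By (\ref{incl}) we may take $x=\eta_{2N}Y_{2N}/(60K)$, which gives
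$Y_{2N}-Y_N\preceq NH_N$. The body $P_1$ contains a fixed ball and
lies in a ball of radius $CK$, so $Y_1-b\preceq H_1$. Summing over
the scales and using $H_M\preceq H_N$, we get $Y_N-b\preceq NH_N$.
Since $|b\cdot x|\preceq1/N$ on $P_N$, (\ref{obl}) now gives
$x-(b\cdot x)b\preceq H_N$. $\square$

\vspace{0.3cm}
{\bf Proof of Theorem 2.} Let $T/2<N\le T$ and $q=\tilde\Phi^tp$
with $|t|\le N$. Up to a vector of length $CK$, the difference $q-p$
equals $\lambda_1(q)-\lambda_1(p)$. By Lemma 2, passing successively
from $\lambda_1$ to $\lambda_N$ at both points,
$$\lambda_1(q)-\lambda_1(p)\in P_N+2\sum_{M<N}P_M .$$
Since $q-p\in\Pi$, projection to $\Pi$ and Lemma 5 give
$q-p\preceq\sum_{M\le N}H_M$.

An arc of duration at most $T$ in a carrier consists of at most $CN$
steps and two bounded pieces. Compact trajectories have bounded
diameter, and singular ones are handled by continuity. So, for
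suitable $C,k$, all displacements lie in
\begin{equation}\label{ET}
E_T=CK^k\sum_{M\le N}H_M .
\end{equation}
We expand the area of the sum in mixed areas $V$ and use their
monotonicity:
$$|E_T|\preceq\sum_{M,M'\le N}V(H_M,H_{M'})
\preceq\sum_{M,M'\le N}\max(M,M')\le CT\ln T .$$
This proves (a).

We may assume that $E_T$ contains the projection of $P_N$. Then the
symmetric convex body ${\cal B}=E_T\times[-\eta_N,\eta_N]$ has
volume $\preceq\ln T$ and contains three independent lattice vectors
$e_1,e_2,e_3$. Put $m_1=e_2\times e_3$, and define $m_2,m_3$
cyclically. For $x\in{\cal B}$ the number $m_j\cdot x$ is a
determinant of three vectors of $\cal B$, so
$|m_j\cdot x|\le{\rm vol}\,{\cal B}$. As $\cal B$ contains a ball of
radius $c/(KT)$, we also get $|m_j|\preceq T\ln T$.

For any $t>0$ we have $X_t\in\lceil t/T\rceil E_T$. Hence
\begin{equation}\label{FE}
F_T(\xi)\le C\max_{x\in E_T}(\xi\cdot x)^2,\qquad
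\det F_T\le C|E_T|^2 .
\end{equation}
With Lemma 1 and Theorem 1 this proves (b) and the bounds for
$\sigma_1\sigma_2$.

Finally, let $a(T)$ be the supremum of $|{\cal A}_t|$ over all
trajectories and $0\le t\le T$. When arcs with displacements $X,X'$
are joined, their swept areas add up with the correction
$\frac12X\wedge X'$. So $a(T)\le2a(T/2)+|E_T|$, and
$a(T)\le C\Lambda T\ln T$. For the same reason
$|{\cal A}_t|\le\lceil t/T\rceil^2(a(T)+|E_T|)$ for all $t>0$.
Lemma 1 gives the bound for $\sigma_H$, after enlarging the
constants in $\Lambda$. $\square$

\vspace{0.3cm}
{\bf Proof of Theorem 3.} Now $K$ is bounded. It suffices to find
$\gamma>0$ such that
\begin{equation}\label{sub}
P_N\subset C(N/M)^{1-\gamma}P_M\qquad(M\le N).
\end{equation}
Indeed, (\ref{rev}) then gives $H_M\subset C(M/N)^\gamma H_N$, so
the set (\ref{ET}) lies in $CH_N$ and has area at most $CT$. We use
the usual discrepancy argument for linearly recurrent systems
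(compare \cite{LP}).

Let $\xi$ be a linear function with $|\xi|\le1$ on $P_M$. Then
$f=\xi\circ\lambda_M$ changes by at most $1$ under an $M$-move. The
function $S_t=f\circ\tilde\Phi^t-f$ descends to $I$. Its mean over
$I_i$ is $t\,\xi(\bar n_i)$, where $\bar n_i$ is the mean of the
vectors $n_a$ over $I_i$. We have $\bar n_i=0$, since otherwise the
ergodic theorem would give trajectories with an asymptotic
direction. Put
$$u(t)=\sup_{r\ge t}\ \sup_x|S_r(x)|/r,\qquad\text{so that}\quad
u(M)\le2/M .$$

Let $t\ge M$. Since $|S_t|\le tu(t)$ and its mean is zero,
$S_t\le tu(t)/2$ on at least one third of $I_i$. Divide $I_i$ into
at most $(d+1)t$ intervals of length at most $1/t$, each inside a
$t$-cell. One of them, $U$, meets this set and has length at least
$1/(3(d+1)t)$. Using two slides we get $S_t\le tu(t)/2+2$ on all of
$U$. By assumption every orbit in $I_i$ enters $U$ within $(Q-3)t$
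steps, for a fixed integer $Q\ge4$.

An orbit segment of length $r\in[Qt,2Qt]$ can therefore be cut into
three parts of length at least $t$, the middle one having length $t$
and starting in $U$. So $S_r\le ru(t)-tu(t)/2+2$, and the same holds
for $-S_r$. Longer segments are unions of such segments. Hence
$$u(Qt)\le\Big(1-\frac1{4Q}\Big)u(t)+\frac1t .$$
Iteration gives $u(t)\le CM^{-1}(t/M)^{-\gamma}$ for some
$\gamma\in(0,1)$. Thus an $N$-move changes $f$ by at most
$C(N/M)^{1-\gamma}$. As $\xi$ was arbitrary, (\ref{sub}) follows.
$\square$

\vspace{0.3cm}
Let us explain when the conditions on $\kappa$ hold, and derive two
observable consequences.

\vspace{0.3cm}
{\bf Typical and self-similar regimes.} Realize the return map of a
carrier by the vertical flow on a translation surface $\Sigma$. Let
$\ell(u)$ be the length of the shortest essential closed curve on
$\Sigma_u={\rm diag}(e^u,e^{-u})\Sigma$. A return $\Phi^tx=x+h$
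gives an essential closed curve, and for $e^{2u}=t/|h|$ we get
$\ell(u)^2\le Ct|h|$. So $\ln\ell(u)=o(u)$ for each carrier implies
that the regime is Diophantine.

This property holds almost everywhere for \emph{every} probability
measure invariant under the Teichm\"uller flow $\Sigma\to\Sigma_u$,
including singular ones. Indeed, $\ln\ell(u)$ is Lipschitz, so
$u^{-1}\ln\ell(u)$ has a limit by the ergodic theorem, and the limit
is zero by recurrence.

Suppose that the foliation of each carrier is self-similar, i.e.
invariant under a pseudo-Anosov map. Then $\Sigma$ can be chosen
with $\Sigma_u$ periodic, and $\kappa$ is bounded. By minimality
every sufficiently long vertical segment meets every horizontal
segment of unit length. Rescaling this statement gives the last
condition of Theorem 3. So $\sigma_1\sigma_2\asymp T^{-2}$ in all
such strongly chaotic regimes.

\vspace{0.3cm}
{\bf Weakly chaotic regimes.} Suppose that one trajectory has a
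nonzero mean velocity $V=\lim X_t/t$. By convexity $TV\in E_T$, so
the width of $E_T$ across $V$ is at most $C\Lambda$. Direct the
$x$-axis along $V$. From (\ref{FE}) and (\ref{off}) we obtain:

{\it During time $T$ every trajectory deviates from the direction
$V$ by at most $C\Lambda$, and}
\begin{equation}\label{weak}
\sigma^{xx}\le C\Lambda^2T^{-2},\qquad
|\sigma^{xy}|,\,|\sigma^{yx}|,\,|\sigma^{xz}|,\,|\sigma^{zx}|
\le C\Lambda T^{-1}.
\end{equation}

This applies whenever $\Pi$ contains a lattice vector $n_0\ne0$
(irrationality $2$). In that case open trajectories are embedded in
the cylinder $\Pi/\mathbb Zn_0$. If $X_t=o(t)$, such a trajectory
visits $o(t)$ unit squares of the cylinder, and so spends time
$o(t)$ in the set $G$ of Section 2. By the ergodic theorem this
cannot hold for almost all open trajectories.

Here $\kappa$ is controlled by $b$ alone. The heights of lattice
vectors form a group proportional to $\mathbb Z+\beta\mathbb Z$, and
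$\delta(\Phi^tx-x)$ is the height of a lattice vector of length at
most $Ct$. Hence
$$\kappa(T)\le C\max_{1\le q\le CT}\,(q\|q\beta\|)^{-1}.$$
By the theorems of Khinchin and Roth, $\Lambda$ is at most a power
of $\ln T$ for almost all $\beta$, and is $T^{o(1)}$ for all
algebraic $\beta$. For quadratic $\beta$ we have
$\Lambda\le C\ln T$. Thus (\ref{weak}) replaces all the entries
$o(1)$ in formula (4) of \cite{MN}.

\vspace{0.3cm}
{\bf Magnetoresistance.} Let $\rho=\sigma^{-1}$ be the full
$3\times3$ resistivity, and let $\rho_1,\rho_2$ be the eigenvalues
of its symmetric part on $\Pi$.

{\it If the regime is Diophantine and some family of compact
trajectories has nonzero mean velocity along $b$, then
$\sqrt{\rho_1\rho_2}=T^{1+o(1)}$.}

Indeed, $s(\eta,\eta)$ is at least a constant times the squared norm
of the time average of $v_\eta$. The compact trajectories therefore
give $s(\eta,\eta)\ge c(b\cdot\eta)^2$, and so
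$\det s\asymp\sigma_1\sigma_2$. Let $h$ be the axial vector of the
antisymmetric part of $\sigma$. For a unit vector $e\in\Pi$,
$$\det\sigma=\det s+s(h,h),\qquad
\rho(e,e)\det\sigma=({\rm adj}\,s)(e,e)+(h\cdot e)^2 .$$
Put $e'=b\times e$. Then $({\rm adj}\,s)(e,e)\asymp s(e',e')$, and
$(h\cdot e)^2\le Cs(e',e')$ by (\ref{off}). In the principal axes it
follows that $\det\sigma\asymp\sigma_1\sigma_2+\sigma_H^2$ and
$$\rho_1\rho_2\asymp
\sigma_1\sigma_2\,/\,(\sigma_1\sigma_2+\sigma_H^2)^2 .$$
It remains to apply (\ref{main}).

\section{An explicit example and the total picture.}

{\bf Theorem 4.} {\it Let $S$ be the surface
$\cos2\pi p_1+\cos2\pi p_2+\cos2\pi p_3=0$, and let $b$ run over the
circle orthogonal to $(1,1,1)$.

(a) Every irrational direction on this circle satisfies the
assumptions of Theorem 2, and $T^2\sigma_1\sigma_2\to\infty$.

(b) For any positive function $\varphi(T)\to0$ there is a dense set
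of such directions with
$\limsup_{T\to\infty}\sigma_1\sigma_2/\varphi(T)=\infty$.}

\vspace{0.3cm}
{\bf Proof.} By Lemma 1 we may take $W=1$. Write
$p=u(1,1,1)+(0,x,y)$. Then
$$\epsilon={\rm Re}\,(e^{2\pi iu}\zeta),\qquad
\zeta=1+e^{2\pi ix}+e^{2\pi iy}.$$
A plane orthogonal to $b$ has coordinates $(u,r)$, where
$(x,y)=(x_0,y_0)+r(\omega_1,\omega_2)$ and $\omega$ is determined by
$b$. Along a trajectory $2\pi u+\arg\zeta$ is constant. So we are
dealing with Lagrange's mean motion problem for three terms, studied
by Bohl \cite{Bohl}.

The function $\zeta$ has two zeros $\pm(1/3,-1/3)$ on $\mathbb T^2$,
both nondegenerate. At a critical point of the height we have
$\epsilon=\epsilon_u=\epsilon_r=0$, so $\zeta=0$. There
$\epsilon_{uu}=0$ and $|\epsilon_{ur}|=2\pi|\zeta_r|\ne0$. Thus all
critical points are nondegenerate.

Away from $\zeta=0$ the surface consists of two sheets
$e^{2\pi iu}\zeta=\pm i|\zeta|$, each projecting bijectively to the
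punctured torus. On each sheet (\ref{sys}) is a time change of the
linear flow with frequencies $\pm\omega$.

(a) For irrational $b$ the ratio $\omega_1/\omega_2$ is irrational,
and the flow on each sheet is ergodic. We have
$$\frac{du}{dr}=-{\rm Re}\,
\frac{\omega_1e^{2\pi ix}+\omega_2e^{2\pi iy}}{\zeta}.$$
The three integrable functions
$e^{2\pi ip_j}/\sum_le^{2\pi ip_l}$ add up to $1$ and, by symmetry,
have equal means. So the mean of $du/dr$ is $-\gamma$, where
$\gamma=(\omega_1+\omega_2)/3$. The two sheets have opposite mean
velocities $\pm V\ne0$, and the linear function $\xi=u+\gamma r$ on
$\Pi$ vanishes on $V$.

We use an eigenvalue argument known from bounded remainder problems
\cite{Pet}. If $F_T(\xi)$ were bounded, (\ref{spec}) would give a
real $g\in L^2(\mu)$ such that $u+\gamma r+g$ is constant along
almost all trajectories. Then $e^{2\pi i(u+g)}$, restricted to one
sheet, would be an eigenfunction of the linear flow with frequency
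$-\gamma$. This is impossible, since
$\gamma\notin\mathbb Z\omega_1+\mathbb Z\omega_2$. So
$F_T(\xi)\to\infty$.

Separating the atom at $\lambda=0$ in (\ref{spec}), we write $F_T$
as $cT^2\,V\otimes V$ plus a nonnegative form. Hence
$\det F_T\ge c'T^2F_T(\xi)$, and $T^2\sigma_1\sigma_2\to\infty$. In
particular $b$ is chaotic, because strips of bounded width would
give $\det F_T\le CT^2$.

(b) Let $\omega=(q_1,q_2)$ with coprime integers whose sum is not
divisible by $3$. These directions are dense. The two zeros of
$\zeta$ then lie on different closed lines
$q_2x-q_1y\equiv\pm(q_1+q_2)/3 \pmod 1$. So the winding number $w$
of $\zeta$ along the parallel closed lines takes two different
values, each on an open family of lines.

The corresponding trajectories have the non-parallel periods
$(0,q_1,q_2)-w(1,1,1)$. The atom at zero in (\ref{spec}) is
therefore positive definite, and $\inf_T\sigma_1\sigma_2>0$ for
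these directions. For fixed $T$ the conductivity is continuous in
$b$. So for every $j$ the set
$$\{b:\ \sigma_1\sigma_2>j\varphi(T)\text{ for some }T\ge j\}$$
is open and dense in the circle. By Baire's theorem the intersection
of these sets remains dense after the rational directions are
removed. $\square$

\vspace{0.3cm}
Part (a) includes quadratic slopes, so an unbounded factor is needed
in (\ref{main}) even when $\kappa$ is bounded. Part (b) shows that
the dependence on $\kappa$ cannot be dropped.

Let us collect the resulting picture for irrational directions of
the field with nondegenerate critical points. The first two cases
are classical.

\vspace{0.2cm}
1) If all nonsingular trajectories are compact, then
$\sigma_1\sigma_2\asymp(\omega_B\tau)^{-4}$.

\vspace{0.2cm}
2) If open trajectories exist and lie in parallel strips of bounded
width, then $\sigma_1\sigma_2\asymp(\omega_B\tau)^{-2}$.

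\vspace{0.2cm}
3) In every chaotic regime
$c\le(\omega_B\tau)^2\sigma_1\sigma_2\le\Lambda^2$. In particular,
there are no regimes intermediate between 1) and 2).

\vspace{0.2cm}
4) In Diophantine chaotic regimes of either type
$\sigma_1\sigma_2=(\omega_B\tau)^{-2+o(1)}$. In self-similar
strongly chaotic regimes the order is exactly $(\omega_B\tau)^{-2}$.

\vspace{0.2cm}
5) For other chaotic directions the decay can be arbitrarily slow
along a sequence of fields, already for the half-filled
tight-binding band of the simple cubic lattice.

\end{document}
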